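# The Least Dissipation of Repeated Interactions: An Optimal Second Law from the Reduced Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second law of repeated interactions bounds the entropy production by the correlations that a particular device leaves between a system and a stream of units. We replace this by bounds that depend only on the reduced dynamics, hold for all units, reservoirs and couplings, and can be attained. For almost every collision of a $d$-level system with an $m$-level unit, $d\ge m^2$, we show that no device with the same reduced dynamics dissipates less than the mutual information of that collision. The result is robust to errors, uniformly in the size of the device. For every Lindblad equation we then derive explicit lower and upper bounds on the least entropy production rate. They coincide for generic equations with fewer than $d$ coupling operators, for the optical Bloch equations, and for every equation once the system has an idle level. The optimum is a closed expression in the matrix of rates and its transpose, and a stream of thermal qubits attains it. We also treat the micromaser and Pauli master equations, for which the least dissipation can lie below Schnakenberg's value.

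## I. Introduction

Repeated interactions give a common thermodynamic description of masers, information engines and feedback control. A system meets a stream of independently prepared units, possibly while in contact with a heat reservoir. Strasberg, Schaller, Brandes and Esposito [1] showed that the stream supplies nonequilibrium free energy, and that each interval produces at least as much entropy as the mutual information left between system and unit.

This bound refers to one device. Many devices generate the same system dynamics, and their entropy balances differ [1–3]. The bound can even be made zero for any dynamics, by swapping each used unit into the reservoir. It therefore does not say how much dissipation a prescribed dynamics requires.

Several partial answers are known. Bedingham and Maroney [4] proved that quantum operations generally dissipate more than Landauer's limit, and left open how to reach the least excess. Optimal work costs are known for many parallel copies of a channel [5]. Alexander [6] computed the up-front work needed for covariant extreme channels. Closest to our question, Douglas [7] expressed the least entropy gain of a bath as an optimization over auxiliary systems of unbounded dimension, which he evaluated or bracketed in examples. For master equations, Refs. [8,9] tightened the second law within specific optical models, without comparing different environments.

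In this paper we carry out the minimization over all devices for large classes of collisions and master equations. The competing devices may be arbitrarily large, strongly coupled and far from equilibrium. In the continuous-time limit they may also grow without bound as the time step shrinks. To our knowledge, this minimum has not been determined before for generic collisions with mixed units or for master equations.

### Outline

Section II defines the least dissipation and collects the identities we need. Section III treats finite collisions, with Eq. (15) as the main result. Section IV treats master equations, with Eqs. (22) and (33) as the main results. Section V contains applications, and Sec. VI discusses consequences and limitations. We set $k_B=\hbar=1$.

## II. Entropy balance of an arbitrary mechanism

### A. System, unit and reservoir

Each interval starts from a product of a state $\rho$ of the $d$-level system $S$, an arbitrary state of the unit $U$, and a Gibbs state $\rho_\beta$ of the reservoir $R$. The joint evolution is unitary. With $W$ the work supplied, $Q$ the heat drawn from the reservoir and $F$ the nonequilibrium free energy, the second law of Ref. [1] reads
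$$\Sigma_S\equiv\Delta S_S+\Delta S_U-\beta Q=\beta(W-\Delta F_S-\Delta F_U)\ge I_{S:U}\ge0.\tag{1}$$
Let $E=UR$ be the whole environment, and let primes denote final states. Unitarity gives $I_{S:E}=\Delta S_S+\Delta S_E$. Since $-\beta Q=\Delta S_R+D(\rho_R'\|\rho_\beta)$ [10], we have
$$\Sigma_S=I_{S:E}+I_{U:R}+D(\rho_R'\|\rho_\beta).\tag{2}$$

A *mechanism* is a state $\tau$ of an environment of any finite dimension, together with a unitary $V$ on $SE$. It induces the channel $\Phi(\rho)=\mathrm{tr}_E\{V(\rho\otimes\tau)V^\dagger\}$. By Eq. (2), every device with reduced dynamics $\Phi$ obeys
$$\Sigma_S\ge\Sigma_*(\Phi,\rho)\equiv\inf I_{S:E},\tag{3}$$
where the infimum runs over all mechanisms inducing $\Phi$. No larger function of $\Phi$ and $\rho$ is a valid bound, because any mechanism can be run with $E$ as the unit and the reservoir uncoupled. Our task is to compute $\Sigma_*$.

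### B. Amplitudes

We write $\langle x,y\rangle=\mathrm{tr}\{x^\dagger y\}$ and $\langle X\rangle_\rho=\mathrm{tr}\{\rho X\}$. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$.

Given a basis $\{K_\alpha\}$ of system operators, expand $V=\sum_\alpha K_\alpha\otimes v_\alpha$ and define the amplitudes $f_\alpha=v_\alpha\tau^{1/2}$. The channel, the relation $V^\dagger V=\mathbf 1$ and the final state of the environment become
$$\Phi(\rho)=\sum_{\alpha,\beta}\langle f_\alpha,f_\beta\rangle K_\beta\rho K_\alpha^\dagger,\tag{4}$$
$$\sum_{\alpha,\beta}K_\alpha^\dagger K_\beta\otimes f_\alpha^\dagger f_\beta=\mathbf 1\otimes\tau,\tag{5}$$
$$\tau'=\sum_{\alpha,\beta}\langle K_\alpha^\dagger K_\beta\rangle_\rho\,f_\beta f_\alpha^\dagger.\tag{6}$$
The coefficients in Eq. (4) are uniquely and linearly determined by $\Phi$.

If $\rho$ and $\tau$ have full rank, so has $\tau'$. The relative modular operator $\Lambda x=\tau'x\tau^{-1}$ is then positive definite, and $(\ln\Lambda)x=(\ln\tau')x-x\ln\tau$. Equations (5) and (6) give
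$$\Delta S_E=-\sum_{\alpha,\beta}\langle K_\alpha^\dagger K_\beta\rangle_\rho\,\langle f_\alpha,(\ln\Lambda)f_\beta\rangle.\tag{7}$$
Averaging $VV^\dagger=\mathbf 1$ in the state $\tau'$ gives
$$\sum_{\alpha,\beta}\langle f_\alpha,\Lambda f_\beta\rangle K_\beta K_\alpha^\dagger=\mathbf 1.\tag{8}$$

### C. Two matrix inequalities

The Powers–Størmer inequality [11] states that
$$\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1\qquad(X,Y\ge0).\tag{9}$$

For $X,Y\ge0$ with equal supports, the operator relative entropy [12] is
$$\mathsf D(X\|Y)=-X^{1/2}\ln\big(X^{-1/2}YX^{-1/2}\big)X^{1/2},\tag{10}$$
evaluated on the support. Diagonalizing $X^{-1/2}YX^{-1/2}$ yields linearly independent vectors $c_j$ and numbers $u_j>0$ with
$$X=\sum_jc_jc_j^\dagger,\quad Y=\sum_ju_jc_jc_j^\dagger,\quad\mathsf D(X\|Y)=-\sum_j(\ln u_j)\,c_jc_j^\dagger.\tag{11}$$
The third relation holds for any linearly independent family satisfying the first two.

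Let $X(du)$ be a positive matrix-valued measure on $(0,\infty)$ for which $u$ and $\ln u$ are integrable. Put $X=\int X(du)$ and $Y=\int uX(du)$. Since $-\ln$ is operator convex, the operator Jensen inequality [13] for the normalized measure $X^{-1/2}X(du)X^{-1/2}$ gives
$$-\int\ln u\;X(du)\ge\mathsf D(X\|Y).\tag{12}$$

## III. Thermodynamics of finite collisions

### A. Idea

Unitarity imposes quadratic relations on the Kraus operators of a collision. If they satisfy no further quadratic relation, every other mechanism for the same channel must contain a copy of the unit. It then creates at least the same correlations. The reasoning resembles self-testing [14], although we use only the reduced channel.

### B. Formal setup

Consider a reference collision $V_0$ with a unit of dimension $m\ge2$ in any state $\rho_U$. Let $\Phi_0$ be its channel and $I^0_{S:U}$ the mutual information it creates from $\rho$. The blocks $K_{ab}=\langle a|V_0|b\rangle$ always satisfy $\sum_aK_{ab}^\dagger K_{ae}=\delta_{be}\mathbf 1$. We call $V_0$ *rigid* if
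$$\sum x_{ab,ce}K_{ab}^\dagger K_{ce}\in\mathbb C\mathbf 1\quad\Longrightarrow\quad x_{ab,ce}=\delta_{ac}\,x_{1b,1e}.\tag{13}$$
Equivalently, the products $K_{ab}^\dagger K_{ce}$ span a space of the largest possible dimension, $m^4-m^2+1$.

Rigidity makes the $K_{ab}$ linearly independent. Indeed, a relation $\sum z_{ce}K_{ce}=0$ would give a solution $x_{ab,ce}=\bar z_{ab}z_{ce}$ of rank one, whereas nonzero solutions of the required form have rank at least $m$.

### C. Modified entropy balance

*Let $V_0$ be rigid. For every mechanism $(V,\tau)$ whose channel is within diamond distance $\epsilon$ of $\Phi_0$, there is a channel $\mathcal R$ from $E$ to the reference unit such that, for all $\rho$,*
$$\big\|(\mathrm{id}\otimes\mathcal R)\big[V(\rho\otimes\tau)V^\dagger\big]-V_0(\rho\otimes\rho_U)V_0^\dagger\big\|_1=O(\epsilon^{1/4}).\tag{14}$$
*Consequently, as $\epsilon\to0$,*
$$\Sigma_S\ge I^0_{S:U}-O\big(\epsilon^{1/4}\ln\epsilon^{-1}\big),\qquad\Sigma_*(\Phi_0,\rho)=I^0_{S:U}.\tag{15}$$
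*The constants depend only on $V_0$.*

To prove this, complete the $K_{ab}$ to a basis by operators $K_\mu$. Comparing coefficients in Eq. (4) gives
$$\langle f_{ab},f_{ce}\rangle=\delta_{ac}\langle e|\rho_U|b\rangle+O(\epsilon),\qquad\|f_\mu\|_2=O(\sqrt\epsilon).\tag{16}$$
Dropping the $f_\mu$ from Eq. (5) therefore causes an error $O(\sqrt\epsilon)$ in trace norm.

By Eq. (13) there are fixed linear functionals $\ell_{ab,ce}$ on system operators, vanishing on $\mathbf 1$, that map $\sum xK^\dagger K$ to $x_{ab,ce}-\delta_{ac}x_{1b,1e}$. The maps $\ell_{ab,ce}\otimes\mathrm{id}$ are bounded in trace norm independently of $\dim E$. Applying them to Eq. (5) yields
$$\|f_{ab}^\dagger f_{ce}-\delta_{ac}f_{1b}^\dagger f_{1e}\|_1=O(\sqrt\epsilon).\tag{17}$$

Let $G$ be the block row with entries $f_{ab}$, and $\hat G$ the block row with entries $|a\rangle\otimes f_{1b}$. Equation (17) says that $\|G^\dagger G-\hat G^\dagger\hat G\|_1=O(\sqrt\epsilon)$. Polar decomposition provides an isometry $J$ from $E$ to $\mathbb C^m\otimes E$ with
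$$\mathrm{tr}\{\hat G^\dagger JG\}=\|G\hat G^\dagger\|_1\ge\mathrm{tr}\{|G|\,|\hat G|\}.$$
Hence $\|JG-\hat G\|_2\le\big\||G|-|\hat G|\big\|_2=O(\epsilon^{1/4})$ by Eq. (9). In Hilbert–Schmidt norm, it follows that
$$(\mathbf 1\otimes J)V(\rho^{1/2}\otimes\tau^{1/2})=\sum_{a,b}K_{ab}\rho^{1/2}\otimes|a\rangle\otimes f_{1b}+O(\epsilon^{1/4}).$$
We multiply this operator by its adjoint, trace over $E$ and use Eq. (16). The result is Eq. (14) with $\mathcal R(\cdot)=\mathrm{tr}_E\{J\cdot J^\dagger\}$.

Mutual information cannot increase under $\mathcal R$. Fannes' continuity bound in the fixed dimension $dm$ then gives the first part of Eq. (15). For $\epsilon=0$ the reference collision attains the bound, which proves the second part.

### D. Almost every interaction is rigid

*Rigid unitaries exist if and only if $d\ge m^2$. In that case they form an open set of full Haar measure.*

Necessity follows from $d^2\ge m^4-m^2+1>(m^2-1)^2$. For sufficiency we use the operators
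$$A_k=|0\rangle\langle k|+|k\rangle\langle0|,\qquad A_kA_l=\delta_{kl}|0\rangle\langle0|+|k\rangle\langle l|,\tag{18}$$
where $1\le k,l\le r\le d-1$ and $d\ge3$. The $1+r+r^2$ operators $\mathbf 1,A_k,A_kA_l$ are linearly independent. A relation $\sum x_{kl}A_kA_l+\sum y_kA_k=c\mathbf 1$ forces $y_k=0$, $x_{kl}=c\delta_{kl}$ and $rc=c$. Thus $c=0$ for $r\ge2$. For $r=1$ the level $|2\rangle$ gives $c=0$.

Now take $r=m^2-1$, an orthonormal basis $B_k$ of traceless hermitian unit operators, and $V_0=\exp(-i\theta\sum_kA_k\otimes B_k)$. The span of its blocks contains $\mathrm{tr}_U\{V_0\}/m$ and $i\,\mathrm{tr}_U\{B_kV_0\}/\theta$, which tend to $\mathbf 1$ and $A_k$ as $\theta\to0$. For small $\theta\neq0$ the products therefore span $1+r+r^2=m^4-m^2+1$ dimensions, so $V_0$ is rigid.

The minors expressing rigidity are real analytic on the connected unitary group, and one of them is not identically zero. Their common zeros thus form a closed null set.

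### E. Discussion

For a pure unit only one column of $V_0$ matters, and the relevant part of Eq. (13) is Choi's criterion for an extreme channel [15], as used in Ref. [6]. For a mixed unit the channel is not extreme. Equation (15) shows that none of its other decompositions or dilations dissipates less.

The same mechanism is optimal for all $\rho$. The channel cost $\kappa$ of Ref. [7], which equals the least worst-case entropy gain of a bath, is therefore $\max_\rho\Delta S_U$ of the reference collision.

Equation (15) also answers the question of Ref. [4] for these channels, when the signal states span the system operators and $\rho_U$ has full rank. There the auxiliary system must be restored. A reservoir can reset the outgoing unit to $\rho_U$ while absorbing heat arbitrarily close to $\Delta S_U/\beta$ [16]. The infimum of the excess heat is hence exactly $I^0_{S:U}/\beta$.

## IV. Effective master equations

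### A. Setup

Every Lindblad generator can be written as
$$\mathcal L\rho=-i[H,\rho]+\sum_{k,l=1}^rC_{kl}\Big(A_l\rho A_k-\tfrac12\{A_kA_l,\rho\}\Big),\tag{19}$$
with $C\ge0$ and hermitian coupling operators such that $\mathbf 1,A_1,\dots,A_r$ are linearly independent. We call their complex span $\mathcal S$. We take $r$ minimal, so that $C+C^T>0$. As usual, $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

A *realization* of $\mathcal L$ is any sequence of mechanisms with durations $t\to0$ and channels $\mathrm{id}+t\mathcal L+o(t)$. This includes the frequent weak collisions of Refs. [1,2,17]. It also includes Poisson-distributed strong collisions [1], triggered with probability $\gamma t$ by a classical flag in the unit. We do not assume that a realization is of either type.

Fix a state $\rho$ of full rank. Let $s_*$ be the infimum of $\liminf\Delta S_E/t$ over all realizations. The least entropy production rate is
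$$\dot\Sigma_*=\dot S_S+s_*,\qquad\dot S_S=-\mathrm{tr}\{(\mathcal L\rho)\ln\rho\}.$$

### B. Thermodynamics

Write $\delta A=A-\langle A\rangle_\rho$, and define the positive map $\Gamma(X)=\sum_{k,l}X_{kl}\,\delta A_k\delta A_l$. We call a matrix $M\ge0$ a *kick* if $\Gamma(M)\in\mathcal S$. The rate matrix of a Poisson process with Kraus operators in $\mathcal S$ has this property, by the completeness relation.

We assign entropy rates to a weak part $N\ge0$ and to a kick $M$ by
$$s_{\rm w}(N)=\big\langle\Gamma\big(\mathsf D(N\|N^T)\big)\big\rangle_\rho,\tag{20}$$
$$s_{\rm k}(M)=\inf_Y\max_\omega\Big[\big\langle\Gamma\big(\mathsf D(M\|Y)-M\big)\big\rangle_\rho+\big\langle\Gamma(Y^T)\big\rangle_\omega\Big].\tag{21}$$
We set $s_{\rm w}(N)=\infty$ if $N$ and $N^T$ have different supports. In Eq. (21), $Y\ge0$ has the same support as $M$, and $\omega$ runs over the states with $\langle A_k\rangle_\omega=\langle A_k\rangle_\rho$ for all $k$. In particular $s_{\rm k}(0)=0$.

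*For every Lindblad generator and every state of full rank,*
$$\inf_{\text{kicks }M\le C}\big[s_{\rm w}(C-M)+s_{\rm k}(M)\big]\;\le\;s_*\;\le\;s_{\rm w}(C).\tag{22}$$

Neither bound refers to an environment. We prove them in turn.

### C. Upper bound: a stream of thermal qubits

Consider first a dissipator $\sum_j(\mathcal D[L_j]+u_j\mathcal D[L_j^\dagger])$ with $u_j>0$. Let the unit consist of independent qubits, with $u_j$ the ratio of excited to ground state population of qubit $j$. A second-order expansion shows that
$$V=\exp\Big[-itH-i\sqrt t\sum_j\sqrt{1+u_j}\,\big(L_j\otimes\sigma_j^++L_j^\dagger\otimes\sigma_j^-\big)\Big]$$
realizes this dissipator.

We use $\Delta S_E=-\mathrm{tr}\{(\tau'-\tau)\ln\tau\}-D(\tau'\|\tau)$. To order $t$ the first term is
$$-t\sum_j(\ln u_j)\big\langle L_j^\dagger L_j-u_jL_jL_j^\dagger\big\rangle_\rho.$$
To this order the relative entropy depends only on the part of $\tau'-\tau$ of order $\sqrt t$, which is unchanged if $L_j$ is replaced by $\langle L_j\rangle_\rho$. After that replacement the unit evolves unitarily, so the two terms cancel. The relative entropy thus equals the last expression with $L_j\to\langle L_j\rangle_\rho$, and
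$$\lim_{t\to0}\frac{\Delta S_E}t=-\sum_j(\ln u_j)\big\langle\delta L_j^\dagger\delta L_j-u_j\,\delta L_j\delta L_j^\dagger\big\rangle_\rho.\tag{23}$$

If $C$ is singular, then $s_{\rm w}(C)=\infty$ and there is nothing to prove. Otherwise apply Eq. (11) to $X=C$ and $Y=C^T$. Transposition gives a second decomposition of the same pair, with vectors $\sqrt{u_j}\,\bar c_j$ and ratios $1/u_j$. Averaging the two, we get
$$C=\tfrac12\sum_j\big(c_jc_j^\dagger+u_j\bar c_j\bar c_j^\dagger\big),\quad\mathsf D(C\|C^T)=-\tfrac12\sum_j(\ln u_j)\big(c_jc_j^\dagger-u_j\bar c_j\bar c_j^\dagger\big).$$
The dissipator therefore has the paired form above, with
$$L_j=2^{-1/2}\sum_l\overline{(c_j)_l}\,A_l,\tag{24}$$
and Eq. (23) equals $s_{\rm w}(C)$. This stream does not depend on $\rho$.

### D. Lower bound: arbitrary environments

We split an arbitrary realization into a weak part and a kick, and show that the weak part satisfies local detailed balance. Splittings into diffusive and Poisson noise are familiar from quantum probability [18]. Our tools, ultraproducts and the modular operator, are borrowed from operator algebras [19,20].

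#### 1. Preparation

Take a realization and a subsequence along which $\Delta S_E/t\to s<\infty$. We suppress the sequence index. A sufficiently small perturbation of each $\tau$ gives it full rank without changing $\mathcal L$ or $s$.

Shifting the $A_k$ by real constants only changes $H$, so we assume $\langle A_k\rangle_\rho=0$. We complete $A_0=\mathbf 1$ and the $A_k$ to a hermitian basis by operators $A_\mu$ with $\langle A_\mu\rangle_\rho=0$. Indices $\alpha,\beta$ run over the whole basis. Equations (4) and (19) give
$$\langle f_k,f_l\rangle=tC_{kl}+o(t),\qquad\|f_\mu\|_2=o(\sqrt t).\tag{25}$$

A unitary on the outgoing environment changes neither the channel nor $\Delta S_E$. We use one to make $f_0\ge0$. Equation (6) and the average of Eq. (5) in $\rho$ show that $\tau'$ and $\tau$ differ from $f_0^2$ by $O(t)$ in trace norm. By Eq. (9),
$$\|\tau^{1/2}-f_0\|_2+\|\tau'^{1/2}-f_0\|_2=O(\sqrt t).\tag{26}$$

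Let $\mathcal A$ be the set of sequences $y$ of environment operators that are bounded in operator norm and satisfy
$$\|y\tau^{1/2}\|_2+\|\tau^{1/2}y\|_2=O(\sqrt t).$$
This is a $*$-algebra. By Eq. (26), either factor $\tau^{1/2}$ may be replaced by $\tau'^{1/2}$ or $f_0$.

The coefficients $z_\alpha=v_\alpha-\delta_{\alpha0}$ of $Z=V-\mathbf 1$ belong to $\mathcal A$. The estimate for $z_\alpha\tau^{1/2}$ follows from Eqs. (25) and (26). The one for $z_\alpha^\dagger\tau^{1/2}$ follows because $Z$ is normal. Since $\Lambda^{1/2}f_\alpha=\tau'^{1/2}v_\alpha$, we obtain
$$\|(\Lambda^{1/2}-1)f_0\|_2=O(\sqrt t),\qquad\|\Lambda^{1/2}f_\alpha\|_2=O(\sqrt t)\quad(\alpha\ne0).\tag{27}$$

From now on limits are taken along a fixed free ultrafilter, so that every bounded numerical sequence converges. Let $\mathcal H$ be the Hilbert space of sequences $\xi$ with $\|\xi\|_2=O(\sqrt t)$, modulo null vectors, with scalar product
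$$(\xi|\eta)=\lim t^{-1}\langle\xi,\eta\rangle.$$
Continuous functions on $[0,\infty]$ act on $\mathcal H$ termwise as $\phi(\Lambda)$. This defines a spectral measure $P(du)$ on $[0,\infty]$. By Markov's inequality, $\xi$ has no weight at $\infty$ if $\|\Lambda^{1/2}\xi\|_2=O(\sqrt t)$, and none at $0$ if $\|\Lambda^{-1/2}\xi\|_2=O(\sqrt t)$.

#### 2. Entropy of the environment

Define $C_{kl}(du)=(f_k|P(du)f_l)$. By Eqs. (25) and (27), this measure has total mass $C$, no weight at $\infty$, and a finite first moment $\tilde C=\int u\,C(du)$. The first moments at finite $t$ are bounded. Integrals of continuous functions that are $o(u)$ at infinity therefore pass to the limit.

Because the basis is centered, Eq. (7) has no cross terms between $f_0$ and the other amplitudes. We first bound the $f_0$ term. For $\lambda\ge1$ put
$$\chi(u)=\min(u,\lambda)+\ln\max(1,u/\lambda).$$
Then $1+\ln u\le\chi(u)\le u$. Moreover $\chi(u)\le c\sqrt u$ and $|\chi(u)-1|\le c|\sqrt u-1|$, with $c$ depending on $\lambda$.

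Let $\omega$ be any state with $\langle A_k\rangle_\omega=0$ for all $k$. Equations (8) and (5) imply
$$\sum_{\alpha,\beta}\langle f_\alpha,\chi(\Lambda)f_\beta\rangle\langle A_\beta A_\alpha\rangle_\omega\le1=\sum_{\alpha,\beta}\langle f_\alpha,f_\beta\rangle\langle A_\alpha A_\beta\rangle_\omega.$$
Terms pairing $0$ with $k$ vanish. Terms pairing $0$ with $\mu$ differ between the two sides by multiples of $\langle(\chi(\Lambda)-1)f_0,f_\mu\rangle$ and its conjugate. These are $o(t)$ by Eqs. (25) and (27), as are all other terms containing an index $\mu$. We now use $-\ln u\ge1-\chi(u)$, take the limit in $t$, and let $\lambda\to\infty$. This gives
$$\lim t^{-1}\langle f_0,-(\ln\Lambda)f_0\rangle\ge\big\langle\Gamma(\tilde C^T-C)\big\rangle_\omega.$$

The rest of $\Delta S_E/t$ is the integral of $-\ln u$ against a positive measure that converges to $\langle\Gamma(C(du))\rangle_\rho$. The integrand is lower semicontinuous and its negative part is $o(u)$. Therefore
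$$s\ge-\int\ln u\;\big\langle\Gamma(C(du))\big\rangle_\rho+\big\langle\Gamma(\tilde C^T-C)\big\rangle_\omega.\tag{28}$$
The matrix $\langle A_kA_l\rangle_\rho$ is positive definite and $s<\infty$. Hence $C(du)$ has no weight at $0$, and $\ln u$ is integrable.

#### 3. Weak collisions and kicks

Let $\Pi$ project onto the closed subspace
$$\mathcal G=\{\xi\in\mathcal H:\ \xi y=0\text{ in }\mathcal H\text{ for all }y\in\mathcal A\}.$$
It consists of the vectors created by small operators:
$$\xi\in\mathcal G\iff\text{for each }\epsilon>0,\ \ \xi=x\tau^{1/2}\text{ in }\mathcal H\text{ for some }x\text{ with }\|x\|\le\epsilon.\tag{29}$$
The backward implication follows from $\|x\tau^{1/2}y\|_2\le\epsilon\|\tau^{1/2}y\|_2$.

For the forward one, let $b$ be the positive part of $\xi^\dagger\xi-\epsilon^2\tau$ and $p$ its support projector. Then $\epsilon^2\mathrm{tr}\{p\tau\}\le\|\xi\|_2^2$, so $p\in\mathcal A$. As $\mathrm{tr}\,b\le\|\xi p\|_2^2$, the vector $b^{1/2}$ is null. Recall that $X^\dagger X\le Y^\dagger Y$ implies $X=cY$ for a contraction $c$ [21]. Applied to $\xi^\dagger\xi\le\epsilon^2\tau+b$, this gives $\xi=\epsilon c_1\tau^{1/2}+c_2b^{1/2}$ with contractions $c_1,c_2$. Equation (29) follows.

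For smooth $\phi$ with compact support in $(0,\infty)$, a Fourier transform in $\ln u$ gives
$$\phi(\Lambda)x=\int d\theta\,\hat\phi(\theta)\,\tau'^{\,i\theta}x\,\tau^{-i\theta},\qquad\|\phi(\Lambda)x\|\le\|x\|\int|\hat\phi|.\tag{30}$$
Since $\phi(\Lambda)(x\tau^{1/2})=(\phi(\Lambda)x)\tau^{1/2}$, all these operators preserve $\mathcal G$. Thus $\Pi$ commutes with $P(du)$ on $(0,\infty)$, and
$$C(du)=N(du)+M(du),$$
where $N(du)$ and $M(du)$ are the positive measures of the vectors $g_k=\Pi f_k$ and $f_k-g_k$. We call their total masses $N$ and $M$.

The matrix $M$ is a kick. To see this, multiply Eq. (5) by $y\in\mathcal A$ and trace over $E$:
$$\sum_{\alpha,\beta}\langle f_\alpha,f_\beta y\rangle A_\alpha A_\beta=\mathrm{tr}\{\tau y\}\mathbf 1.$$
Terms pairing $0$ with $0$ or with $k$ lie in $\mathcal S$. Every term with an index $\mu$ is $o(t)$, because $\|f_0y\|_2$ and $\|yf_0\|_2$ are $O(\sqrt t)$. Dividing by $t$ and working modulo $\mathcal S$, we find
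$$\sum_{k,l}(f_k|f_ly)A_kA_l\in\mathcal S.\tag{31}$$
The right multiplications by $\mathcal A$ form a $*$-algebra on $\mathcal H$ with common kernel $\mathcal G$. By von Neumann's density theorem [20], its weak closure contains $1-\Pi$. Equation (31) therefore implies $\Gamma(M)\in\mathcal S$.

#### 4. Local detailed balance

It remains to compute the first moment of $N(du)$. Let $\mathcal G_0=P((0,\infty))\mathcal G$, with projector $\Pi_0$. This space contains the $g_k$. We claim that the antiunitary map $\xi\mapsto\xi^\dagger$ preserves it.

It suffices to consider the dense set of vectors $\eta=\phi(\Lambda)\xi$ with $\xi\in\mathcal G$ and $\phi$ as in Eq. (30). Write $\xi=x\tau^{1/2}$ with $\|x\|\le\epsilon$. Then
$$\eta=x_1\tau^{1/2}=\tau'^{1/2}x_2,\qquad x_1=\phi(\Lambda)x,\quad x_2=\Lambda^{-1/2}\phi(\Lambda)x.$$
Both $x_i$ have operator norm $O(\epsilon)$ by Eq. (30). Both lie in $\mathcal A$, because $x_i\tau^{1/2}$ and $\tau'^{1/2}x_i$ are bounded functions of $\Lambda$ applied to $x\tau^{1/2}$.

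For $y\in\mathcal A$, the vector $\eta^\dagger y=x_2^\dagger\tau'^{1/2}y$ has norm $O(\epsilon)$ in $\mathcal H$. By Eq. (26), $\eta^\dagger$ is also within $O(\epsilon)$ of two other vectors:

- $x_2^\dagger\tau^{1/2}$, which has no weight at $\infty$ because $\Lambda^{1/2}$ maps it to $\tau'^{1/2}x_2^\dagger$;
- $\tau'^{1/2}x_1^\dagger$, which has no weight at $0$ because $\Lambda^{-1/2}$ maps it to $x_1^\dagger\tau^{1/2}$.

Letting $\epsilon\to0$ proves $\eta^\dagger\in\mathcal G_0$.

It follows that $\Pi_0$ commutes with the adjoint. Also $y\eta=(\eta^\dagger y^\dagger)^\dagger=0$ for $\eta\in\mathcal G_0$ and $y\in\mathcal A$. Thus $\Pi_0$ annihilates every vector $y\zeta$ with $y\in\mathcal A$ and $\zeta\in\mathcal H$.

Now put $h_k=\Lambda^{1/2}f_k=\tau'^{1/2}z_k$. We have
$$h_k^\dagger+f_k=z_k^\dagger(\tau'^{1/2}-\tau^{1/2})+(z_k^\dagger+z_k)\tau^{1/2}.$$
Unitarity reads $Z+Z^\dagger=-Z^\dagger Z$, so $z_k^\dagger+z_k$ is a fixed linear combination of products $z_\alpha^\dagger z_\beta$. The right-hand side is therefore a sum of vectors $y\zeta$, and $\Pi_0h_k=-g_k^\dagger$.

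On the other hand, testing with compactly supported functions of $\Lambda$ shows that $\Pi_0h_k=\int\sqrt u\,P(du)g_k$. Taking scalar products of the two expressions gives
$$\int u\,N(du)=N^T.\tag{32}$$
This is local detailed balance in integrated form. We have not assumed the environment to be thermal.

Finally, put $Y=\int u\,M(du)$. Equation (32) gives $\tilde C^T-C=Y^T-M$. Since $M$ is a kick, $\langle\Gamma(M)\rangle_\omega=\langle\Gamma(M)\rangle_\rho$. We apply Eq. (12) separately to $N(du)$ and $M(du)$ in Eq. (28). Neither $M$ nor $Y$ depends on $\omega$, so we may maximize over $\omega$. The result is $s\ge s_{\rm w}(C-M)+s_{\rm k}(M)$, which completes the proof of Eq. (22).

### E. Implications

*If there is no nonzero kick $M\le C$, then $s_*=s_{\rm w}(C)$. For singular $C$, no realization has a finite entropy production rate. For $C>0$,*
$$\dot\Sigma_*=\sum_j\sum_{a,b}|\langle a|\delta L_j|b\rangle|^2\,(p_b-u_jp_a)\ln\frac{p_b}{u_jp_a}.\tag{33}$$
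*Here $\rho=\sum_ap_a|a\rangle\langle a|$, the $u_j$ are the eigenvalues of $C^{-1}C^T$, and the $L_j$ are given by Eq. (24).*

Equation (33) is the sum of $\dot S_S$ and Eq. (23), written in the eigenbasis of $\rho$. It vanishes exactly when $\delta L_j\,\rho=u_j\,\rho\,\delta L_j$ for all $j$. The hypothesis holds in two general situations.

*Few coupling operators.* Let $d\ge3$ and $r\le d-1$. There are no nonzero kicks if $\mathbf 1,A_k,A_kA_l$ are linearly independent. This is the nonvanishing of a polynomial in the entries of the $A_k$, and Eq. (18) gives an example. The result thus holds for almost all coupling operators, with arbitrary $H$, $C$ and $\rho>0$.

*An idle level.* Take any generator, with the $A_k$ chosen traceless. Add one level on which $H$ and the $A_k$ vanish. A kick then satisfies $\sum M_{kl}A_kA_l=c\mathbf 1+\sum y_kA_k$. The idle level forces $c=0$. The trace then gives $\sum M_{kl}\mathrm{tr}\{A_kA_l\}=0$, so $M=0$. The result therefore holds for the extension of *every* Lindblad equation, and its value tends to $s_{\rm w}(C)$ of the original system as the idle level is emptied. Physically, the extension asks the device to act correctly also when the system is in a superposition of being present and absent.

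These conclusions are stable under weak additional noise. If $\mathcal L_n\to\mathcal L$, pick one sufficiently short mechanism from a nearly optimal realization of each $\mathcal L_n$. Together they realize $\mathcal L$, so $\liminf s_*(\mathcal L_n)\ge s_*(\mathcal L)$.

## V. Applications

### A. A rigid collision: the micromaser

Consider a cavity truncated to $d\ge11$ levels and a two-level atom. In the rotating frame they interact for a time $t$ through $\delta\sigma_z+g(a\sigma^++a^\dagger\sigma^-)$. We show that this collision is rigid for almost all $(\delta t,gt)$. Section III D does not settle this, since these unitaries form a null set.

Put $\Omega_n=(\delta^2+g^2n)^{1/2}$, $\theta_n=\Omega_nt$ and
$$x_n=\cos\theta_n+i\frac\delta{\Omega_n}\sin\theta_n,\qquad y_n=\frac{g\sqrt n}{\Omega_n}\sin\theta_n.$$
Away from the truncation, the four blocks of $V_0$ are $\sum x_n|n\rangle\langle n|$, $\sum\bar x_{n+1}|n\rangle\langle n|$, $-i\sum y_n|n-1\rangle\langle n|$ and $-i\sum y_n|n\rangle\langle n-1|$. Sorted by the change of photon number, their products span the required $5+2\cdot3+2\cdot1=13$ dimensions if:

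1. the sequences $1,\ y_n^2,\ y_{n+1}^2,\ \mathrm{Re}(x_nx_{n+1}),\ \mathrm{Im}(x_nx_{n+1})$ are linearly independent;
2. the sequences $y_n\bar x_{n-1},\ y_nx_n,\ y_n\bar x_{n+1}$ are linearly independent;
3. $y_1y_2\ne0$.

By analyticity it is enough to find, for each condition, a minor that is not identically zero. This is clear for the third. For the others take $\delta,g>0$ with $\delta^2/g^2$ transcendental. Then $\Omega_0,\dots,\Omega_{10}$ are rationally independent. By Kronecker's theorem, the angles $\theta_n$ approach any prescribed values as $t$ varies.

For the second condition use the rows $n=1,4,7$ and factor out $y_1y_4y_7$. Angles in $\{0,\pi\}$ then give any $3\times3$ matrix of signs, including a nonsingular one.

For the first use $n=1,3,5,7,9$, with $(\theta_n,\theta_{n+1})$ equal to $(0,0)$, $(0,\pi)$, $(\frac\pi2,0)$, $(\frac\pi2,\pi)$, $(0,\frac\pi2)$. The rows are $(1,0,0,\pm1,0)$, $(1,+,0,0,\pm)$ and $(1,0,+,0,+)$, where a bare sign denotes a nonzero entry of that sign. They are linearly independent.

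Hence, for almost all parameters and for every atomic state, no device reproduces the action of one atom on the cavity with less dissipation than the atom–cavity mutual information.

### B. Optical Bloch equations and lasing without inversion

For a qubit with $r\le2$ we may assume $\mathcal S\subseteq\mathrm{span}\{\mathbf 1,\sigma_x,\sigma_y\}$. Kicks exist here, but they bring no gain.

The $\sigma_z$ component of $\Gamma(M)$ vanishes only if $M=M^T$. Let $\omega$ be the mirror image of $\rho$ in the $xy$ plane, so that $\langle\Gamma(Y^T)\rangle_\omega=\langle\Gamma(Y)\rangle_\rho$. Equation (11) and $-\ln u-1+u\ge0$ give $s_{\rm k}(M)\ge0$.

Next suppose that $N=C-M$ has finite $s_{\rm w}(N)$, and decompose $(N,N^T)$ as in Eq. (11). Apply Eq. (12) to the measure with weights $c_jc_j^\dagger$ at $u_j$ and $M$ at $1$. This gives $s_{\rm w}(N)\ge s_{\rm w}(C)$, so the bounds (22) coincide.

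For the dissipator $\gamma_-\mathcal D[\sigma^-]+\gamma_+\mathcal D[\sigma^+]$ and any driving Hamiltonian, we obtain
$$s_*=\ln\frac{\gamma_-}{\gamma_+}\Big[\gamma_-\langle\sigma^+\sigma^-\rangle_\rho-\gamma_+\langle\sigma^-\sigma^+\rangle_\rho-(\gamma_--\gamma_+)|\langle\sigma^-\rangle_\rho|^2\Big].\tag{34}$$
The first two terms are the usual entropy flow into a thermal bath. The last removes the coherently emitted part, a correction found for specific optical environments in Refs. [8,9]. Our result adds that no environment of any kind can reduce the entropy flow further.

In lasing without inversion [1,22], coherent three-level atoms generate the cavity dissipator $\gamma_-\mathcal D[a]+\gamma_+\mathcal D[a^\dagger]$. Truncate the cavity to $d\ge3$ levels. A kick with diagonal weights $M_\mp\ge0$ on $a$ and $a^\dagger$ requires $M_-n+M_+(n+1)$ to agree for $n=0$ and $n=1$. Hence $M=0$, and Eq. (34) holds with $\sigma^-$ replaced by $a$. The coherent atoms thus dissipate at least as much as incoherent two-level atoms with population ratio $\gamma_+/\gamma_-$.

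### C. Kicks as a resource: Pauli master equations

Consider the dissipator $\sum_{i\ne j}w_{ij}\mathcal D[|i\rangle\langle j|]$ and a diagonal state with populations $p_j>0$. For rates $n_{ij}$, Schnakenberg's entropy production [23] is
$$\sigma(n)=\sum_{i\ne j}n_{ij}p_j\ln\frac{n_{ij}p_j}{n_{ji}p_i}.$$
*For every such master equation,*
$$\dot\Sigma_*=\inf_{\gamma T\le w}\big[\sigma(w-\gamma T)+\gamma D(Tp\|p)\big],\tag{35}$$
*where $\gamma\ge0$, $T$ is a column-stochastic matrix with zero diagonal, and the constraint is entrywise.*

For the lower bound, choose the $A_k$ with zero diagonal and define
$$X[ij]=\sum_{k,l}X_{kl}\langle j|A_k|i\rangle\langle i|A_l|j\rangle.$$
Then $C[ij]=w_{ij}$, $X^T[ij]=X[ji]$ and $\langle j|\Gamma(X)|j\rangle=\sum_iX[ij]$. Equation (11) and the log-sum inequality give
$$\mathsf D(X\|Y)[ij]\ge X[ij]\ln\frac{X[ij]}{Y[ij]}.$$
Operators in $\mathcal S$ have constant diagonal. A kick $M\le C$ therefore has $M[ij]=\gamma T_{ij}\le w_{ij}$. With $n=w-\gamma T$ we find
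$$s_{\rm w}(C-M)\ge\sum_{i\ne j}n_{ij}p_j\ln\frac{n_{ij}}{n_{ji}}.\tag{36}$$
In Eq. (21) choose $\omega$ diagonal with populations $q=Tp$. Using $x\ln(x/y)-x+y\ge0$ with $x=\gamma T_{ij}p_j$ and $y=q_iY[ij]$, we get
$$s_{\rm k}(M)\ge\gamma\sum_{i,j}T_{ij}p_j\ln\frac{q_i}{p_j}=\gamma\,[S(p)-S(q)].\tag{37}$$
Adding $\dot S_S=\sum w_{ij}p_j\ln(p_j/p_i)$ gives the bracket in Eq. (35).

Both estimates can be reached. If $\sigma(n)$ is finite, one thermal qubit per edge attains Eq. (36), by Eq. (23). Equation (37) is the Landauer limit for the classical operation $T$, which is known to be approachable [4,24]. We include a construction with a finite unit.

First dephase the system with random phases controlled by a classical register. This costs nothing for a diagonal state. For each $j$, let the unit hold a stack of independent letters $i$ drawn from $T_{ij}$. For each $i$ with $q_i>0$, let it hold a second stack of letters $j$ drawn from $T_{ij}p_j/q_i$. All heights are independent and uniform on $\{1,\dots,h\}$.

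On input $j$, remove the top letter $i$ from the first stack labeled $j$, set the system to $i$, and put $j$ on the second stack labeled $i$. This map is injective, so it extends to a permutation. Conditioned on any output, the unit is within total variation distance $2/h$ of its initial distribution. The conditional entropy $S(S|E)$ is continuous uniformly in $\dim E$ [25]. Hence $I_{S:E}\to0$ and $\Delta S_E\to S(p)-S(q)$ as $h\to\infty$.

Finally, let a classical flag select this operation with probability $\gamma t$ and the thermal qubits otherwise. The entropy changes add with these weights, which proves Eq. (35).

As an example, take a uniformly populated ring of at least three levels, with rates $k_+>k_->0$. Schnakenberg's value is $(k_+-k_-)\ln(k_+/k_-)$. Choosing $\gamma=k_+-k_-$ and the cyclic shift for $T$ gives $\dot\Sigma_*=0$. If instead a network has a level with no outgoing transition, then $\gamma=0$, and Schnakenberg's value is the exact minimum over all mechanisms.

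## VI. Discussion and conclusions

### A. Connection to the standard second law

At a stroboscopic steady state, Eq. (3) limits the extracted work per interval by
$$-W\le-\Delta F_U-\Sigma_*/\beta.$$
The last term is a loss that no redesign of the units, the reservoir or the coupling can avoid while the system dynamics is kept. In the cases solved here it follows from tomography of the system alone. The actual dissipation of a device still depends on its construction, as Ref. [1] stresses.

### B. Quantum versus classical dynamics

The stack construction performs any classical transition with arbitrarily little entropy production. The cost we found comes from also prescribing what happens to coherences. The ring shows this directly. Its current can be driven for free by occasional kicks that dephase every state. With an idle level the master equation no longer permits such kicks, and the full Schnakenberg cost must be paid.

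### C. Summary and outlook

We have computed the best second law expressible through the reduced dynamics for rigid collisions, for master equations without kicks, for qubits with at most two coupling operators, and for Pauli master equations in diagonal states. Rigid collisions are generic exactly when $d\ge m^2$. The absence of kicks is generic for $d\ge3$ and $r<d$, and one idle level always enforces it.

The results have limits. We assumed finite-dimensional systems, a fresh environment of arbitrary finite dimension in each interval, and, for master equations, states of full rank. We have not determined $\Sigma_*$ for non-rigid collisions. For master equations with kicks the two bounds in Eq. (22) can differ, and we have closed the gap only in the cases of Sec. V. The simplest open case is a relaxing qubit with additional pure dephasing and no idle level.
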